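\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\allowdisplaybreaks

\title{\bf Order of the disk/cylinder transition and a monotonic entropic $c$-function in AdS solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytically the holographic entanglement entropy of a ball times a circle in AdS$_{d+1}$ solitons with a gauge potential, for all $d\ge4$. The minimal surface changes from a disk to a cylinder at exactly one radius. For any gauge potential, this transition is of first order when $d\le 8$ and continuous when $d\ge9$. We construct a cutoff-independent entropic $c$-function which runs from one to zero, and prove that it is monotonic if and only if the Casimir energy is not positive. In $d=4$ the same condition decides whether the renormalized entanglement entropy is bounded by its ultraviolet value, as conjectured by Jokela et al. We also prove their conjecture for every Poincar\'e invariant domain wall that obeys the null energy condition.
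\end{abstract}

\section{Introduction}

Entanglement entropy records how the correlations of a quantum state are distributed over length scales. In a holographic theory at large $N$, it is the area of a minimal bulk surface, the Ryu--Takayanagi (RT) surface \cite{RT}. A confining geometry ends at a finite depth, so the RT surfaces of small and large regions have different topologies. The resulting transition has been studied for strips \cite{NT,KKM} and for balls \cite{PP}.

The dependence on the size of the region also constrains renormalization group flows. Liu and Mezei defined a renormalized entanglement entropy by removing the divergences with a differential operator \cite{LM}. For a ball of radius $l$, strong subadditivity implies $l\Delta S''-(d-3)\Delta S'\le0$, where $\Delta S$ is the entropy relative to the ultraviolet (UV) fixed point \cite{CTT}. In holography this inequality, and related ones at large radius, follow from the null energy condition \cite{DLPS,DGT}.

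When one direction is compactified, the natural region is a ball times the circle. Ishihara, Lin and Ning computed its renormalized entropy $S_{ren}$ numerically in AdS solitons \cite{ILN}. They found a disk/cylinder transition, but could not resolve its order in $d=4$. Fujita, He, Sun and Zhang included a gauge potential $a_\phi$ \cite{FHSZ}. For $d=4,5$ and several values of $a_\phi$, their numerics show the same transition and a non-monotonic $S_{ren}$, which in $d=4$ is larger at $l\to0$ than at $l\to\infty$. More recently, Jokela et al.\ conjectured that in four-dimensional theories dual to Einstein gravity, $S_{ren}$ never exceeds its value in the UV theory \cite{J}. They tested this in two examples. They also proposed a $c$-function for circle compactifications, which is monotonic except near the UV.

In this paper we treat these questions analytically. Let $z_+$ be the position of the tip of the soliton, $M$ its energy, and $\cN$ the normalization given in (\ref{norm}). We prove the following statements for every $d\ge4$ and every non-extremal soliton.
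\begin{enumerate}
\item[(I)] There is a single critical length $l_c$. The RT surface is a disk for $l<l_c$ and a cylinder for $l>l_c$. For $4\le d\le8$, the derivative $S'(l)$ jumps downward at $l_c$. For $d\ge9$, there is exactly one symmetric extremal surface for each $l$, the topology changes through a conical surface, and $S'(l)$ is continuous.
\item[(II)] The cutoff-independent function
\be\label{Cdef}
\cC(l)=1+\frac{z_+^{d-2}}{\cN\, l^{d-3}}\,(l\partial_l+1)\Delta S
\ee
satisfies $\cC(0)=1$ and $\cC(\infty)=0$. If $M\le0$, it is strictly decreasing for all $l$, including across the transition. If $M>0$, it increases at small $l$.
\item[(III)] In $d=4$, the bound conjectured in \cite{J} holds for the soliton at all $l$ if and only if $M\le0$. It also holds for every Poincar\'e invariant domain wall obeying the null energy condition.
\end{enumerate}

Some of our tools have a history. The phase-plane analysis of minimal cones goes back to \cite{BDG,Lawson}, and conical solutions are known to control the topology change of probe branes near horizons \cite{Frolov,MMT}. For $d\le8$ we use the known failure of a certain cone to minimize area \cite{Simons,Simoes}. A comparison of neighboring RT surfaces was used for balls in \cite{DLPS}.

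Section 2 recalls the renormalized entropy, and section 3 collects the properties of the background. We derive (I) in section 4, and (II) and (III) in section 5. Section 6 contains a discussion. The basic estimates on the minimal surfaces are proved in two appendices.

\section{UV structure and the renormalized entropy}

The field theory lives on $R^{1,d-2}\times S^1$, and the circle has length $L_\phi$. The region is $B^{d-2}\times S^1$, where the ball has radius $l$. We set the AdS radius to one and write
\be\label{norm}
n=d-3,\qquad D=l\partial_l,\qquad S=\cN A,\qquad \cN=\frac{2\pi\Omega_{n}L_\phi}{\kappa^2}.
\ee
Here $\Omega_n$ is the volume of the unit $S^n$, and $A$ is the area with the angular volumes removed. The renormalized entropy is obtained from $S$ by a polynomial in $D$ \cite{ILN}. In particular,
\be\label{Sren}
S_{ren}=\tfrac12(D-1)(D+1)S\quad(d=4),\qquad S_{ren}=\tfrac13D(D-2)S\quad(d=5).
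\ee
Since $S$ can have kinks, second derivatives are understood as distributions.

Let $A^0$ be the area for the same region in Poincar\'e AdS, and let $\Delta S=\cN\Delta A=\cN(A-A^0)$. For the solitons this difference is finite when the cutoff $\epsilon$ is removed. In $d=4$ one has \cite{ILN,FHSZ}
\be
A^0=\frac{l}{2\epsilon^2}+\frac1{8l}\log\frac\epsilon l+\frac{\rm const}{l},\qquad S^0_{ren}=\frac{\cN}{8l}.
\ee
The coefficient of $L_\phi/l$ in $S^0_{ren}$ is the type B anomaly $b_{UV}$, in the normalization of \cite{J}. The conjecture (2.34) of that paper is
\be\label{conj}
S_{ren}(l)\le \frac{\cN}{8l}\qquad\text{for all } l .
\ee

\section{The soliton background}

The metric is \cite{FHS,FHSZ}
\be
\begin{aligned}
ds^2&=\frac1{z^2}\Big(\frac{dz^2}{f}+f\,d\phi^2-dt^2+dR^2+R^2d\Omega_n^2\Big),\\
f&=1-(1-q)\Big(\frac z{z_+}\Big)^d-q\Big(\frac z{z_+}\Big)^{2d-2},\qquad q=z_+^2a_\phi^2 .
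\end{aligned}
\ee
Smoothness at the tip fixes $M_0=1/L_\phi=[d+(d-2)q]/(4\pi z_+)$. We allow every $q>-d/(d-2)$, which includes imaginary $a_\phi$ up to extremality. The boundary energy $M$ is a positive multiple of $q-1$. On the stable branch with real $a_\phi$, the condition $M\le0$ reads $a_\phi\le2\pi M_0/(d-1)$.

We use units with $z_+=1$ unless $z_+$ is displayed. Define
\be
\rho=\int_z^1\frac{dz}{\sqrt f},\qquad w(\rho)=\frac{\sqrt f}{z^{d-1}} .
\ee
The tip is at $\rho=0$ and the boundary is at a finite value $\rho_\infty$. Differentiating with respect to $\rho$ gives
\be\label{wpp}
w'=(d-1)\frac{1-\eta z^d}{z^d},\qquad w''=\frac{d(d-1)}{z^2}\,w,\qquad \eta=\frac{(d-2)(1-q)}{2(d-1)}<1 .
\ee
Thus $w$ is increasing and convex, and it vanishes linearly at the tip. We will need three functions built from it,
\be
h=\frac{w'}{w},\qquad k=\Big(\frac1h\Big)'=1-\frac{ww''}{w'^2},\qquad j=1+(d-1)k .
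\ee
The function $h$ diverges at both ends of $(0,\rho_\infty)$. It obeys $h\ge1/\rho$, and $\rho h\to1$ at the tip. By (\ref{wpp}), $k<1$ for $\rho>0$, and $k\to1$ at the tip.

The function $j$ measures the breaking of scale invariance and vanishes in Poincar\'e AdS. For the soliton,
\be
j=\frac{d\,z^d\,B(z)}{(1-\eta z^d)^2},\qquad B(z)=\frac{1-q}{d-1}+qz^{d-2}+\eta^2z^d .
\ee
If $q>1$, then $j<0$ near the boundary. If $q\le1$, then $0\le\eta<1$. In that case put $u=z^{d-2}$ and $\alpha=d/(d-2)$, and use $u^\alpha\ge\alpha u-(\alpha-1)$ to get
\[
B=(\alpha-1)\eta+[1-(\alpha+1)\eta]u+\eta^2u^\alpha\ \ge\ (1-\eta)\big[(\alpha-1)\eta(1-u)+(1-\eta)u\big]>0 .
\]
Hence
\be\label{jsign}
j>0\ \text{ for all } 0<z\le1\quad\Longleftrightarrow\quad M\le0 .
\ee
Finally, $jw=(d-1)(w/h)'-(d-2)w$. Near the boundary $(d-1)w/h=z^{2-d}+O(z^2)$, while $(d-2)\int_0^\rho w\,d\rho=z^{2-d}-1$. Therefore, for every $q$,
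\be\label{jnorm}
\int_0^{\rho_\infty}jw\,d\rho=1 ,
\ee
and the integral converges absolutely.

\section{The minimal surfaces and the phase transition}

As in \cite{ILN,FHSZ,J}, we consider surfaces that share the symmetry of the region. Such a surface is a curve in the $(\rho,R)$ plane, with area
\be\label{area}
A=\int W\,ds,\qquad W=R^nw(\rho),\qquad ds^2=d\rho^2+dR^2 .
\ee
The curve may end freely on the axes $\rho=0$ and $R=0$, where a circle or a sphere shrinks. Write its unit tangent as $T=(\cos\theta,\sin\theta)$. The equation of motion is
\be\label{eom}
\frac{d\theta}{ds}=\frac{n\cos\theta}{R}-h\sin\theta ,
\ee
which has the two equivalent forms
\be\label{eom2}
\frac{d}{d\rho}(w\sin\theta)=\frac{nw\cos\theta}{R},\qquad \frac{d}{dR}(R^n\cos\theta)=R^nh\sin\theta .
\ee
The right side of (\ref{eom}) is positive at $\theta=0$ and negative at $\theta=\pi/2$, so a solution cannot leave the range $0<\theta<\pi/2$. We call a maximal solution in this range a \emph{profile}. It is an increasing graph $R(\rho)$, of one of three types:
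\begin{itemize}
\item a \emph{disk} starts at $(\rho_0,0)$ with $\rho_0>0$, and has $\cos\theta\simeq h(\rho_0)R/(n+1)$ there;
\item a \emph{cylinder} starts at $(0,R_0)$ with $R_0>0$, and has $\sin\theta\simeq n\rho/(2R_0)$ there;
\item a \emph{conical} profile starts at the origin.
\end{itemize}
Integrating (\ref{eom2}) from the axis gives a contraction mapping. Disks and cylinders are therefore determined by $\rho_0$ and $R_0$, and depend smoothly on them.

The following facts are proved in appendices A and B.
\begin{enumerate}
\item[(P1)] Every profile reaches the boundary at a finite radius $l$. This radius is bounded above on disks and conical profiles, and $0\le l-R_0\le{\rm const}$ on cylinders. A sequence of profiles has $l\to0$ if and only if it eventually consists of disks with $\rho_0\to\rho_\infty$.
\item[(P2)] The profiles with $l$ in a compact subset of $(0,\infty)$ form a compact set. A limit of disks is never a cylinder, and a limit of cylinders is never a disk. The limits for $\rho_0\to0$ or $R_0\to0$ are conical. Conical profiles obey $\rho/6\le R\le(2n+3)\rho$ near the origin.
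\item[(P3)] Each profile $\Gamma$ has a finite area $\Delta A[\Gamma]$ and a finite momentum $P[\Gamma]=\lim_{z\to0}(W\sin\theta-W^0\sin\theta^0)$, both taken relative to the AdS profile of the same radius. These and $l$ are continuous in $\Gamma$. If two disjoint profiles have the same $l$, the inner one has strictly larger $P$.
\item[(P4)] $\Delta A(l)$ is the minimum of $\Delta A[\Gamma]$ over the profiles of radius $l$. We call the minimizers \emph{RT profiles}. Limits of RT profiles are RT profiles. Each initial arc of an RT profile has the least area among all curves from the axes to its endpoint. Distinct RT profiles are disjoint.
\item[(P5)] $\Delta A(l)$ is locally Lipschitz. Its left and right derivatives equal $P[\Gamma_-]$ and $P[\Gamma_+]$, where $\Gamma_\mp$ are the limits of the RT profiles from smaller and larger radii.
\end{enumerate}

\subsection{The conical profile}

Near the origin, $W$ is proportional to $W_{\rm fl}=\rho R^n$. This is the area weight for $SO(2)\times SO(n+1)$ invariant hypersurfaces in flat $R^2\times R^{n+1}=R^d$. The only ray through the origin that solves the flat equation is
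\be\label{cone}
R=\sqrt n\,\rho ,
\ee
the minimal cone over $S^1\times S^n$. We first show that every conical profile is asymptotic to it.

Magnify the profile about the origin. By the bounds in (P2), every sequence of magnifications has a subsequence converging to a flat solution that stays in a fixed wedge. Let $X=(\rho,R)$. The flat equation gives $\frac{d}{ds}(W_{\rm fl}\,X\cdot T)=(n+2)W_{\rm fl}$. Hence the scale invariant quantity $\Theta=W_{\rm fl}\,X\cdot T/|X|^{n+2}$ obeys
\be
\frac{d\Theta}{ds}=(n+2)\frac{W_{\rm fl}}{|X|^{n+2}}\Big(1-\frac{(X\cdot T)^2}{|X|^2}\Big)\ge0 .
\ee
Being bounded, $\Theta$ has limits at both ends of the flat solution. A rescaled limit at either end has constant $\Theta$, so it is the ray (\ref{cone}). The two limits of $\Theta$ therefore agree, and the flat solution is itself the ray.

Next introduce the variables
\be
\tau=\log w,\qquad x=\tan^2\theta,\qquad y=\frac xn,\qquad r=\frac{n\cot\theta}{Rh} .
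\ee
Equation (\ref{eom}) gives $(\log R)_\tau=yr$ and $(\log\sin\theta)_\tau=r-1$, and so
\be\label{sys}
x_\tau=2x(1+x)(r-1),\qquad r_\tau=r\big[k-yr-(1+x)(r-1)\big].
\ee
A conical profile has $(x,r)\to(n,1)$ and $k\to1$ as $\tau\to-\infty$. The linearization at this point has eigenvalues
\be\label{eig}
\tfrac12\Big[-(d-1)\pm\sqrt{d^2-10d+17}\Big],
\ee
with negative real parts. A nonzero difference of two such solutions would grow exponentially as $\tau\to-\infty$, whereas it tends to zero. The conical profile is therefore unique, and it exists by (P2).

The eigenvalues (\ref{eig}) are complex for $4\le d\le7$. This agrees with the spiral seen numerically in \cite{ILN}.

\subsection{$4\le d\le8$}

We use two known results. First, the minimal cone over $S^1\times S^n$ in $R^{n+3}$ does not minimize area for $n\le5$. It is unstable for $n\le4$ \cite{Simons}, and it is stable but not minimizing for $n=5$ \cite{Simoes}. Second, the Plateau problem for its boundary has an $SO(2)\times SO(n+1)$ invariant solution \cite{Lawson}. Together they give a curve from the axes to the point $(1,\sqrt n)$ whose $W_{\rm fl}$-area is smaller than that of the ray.

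Scale this curve by a small factor $\lambda$, and join its endpoint to the conical profile by a segment of length $o(\lambda)$. The result has less area than the corresponding initial arc of the conical profile, by a positive multiple of $\lambda^{n+2}$ up to $o(\lambda^{n+2})$. By (P4), the conical profile is not an RT profile.

RT profiles are disjoint, so they are nested in the order of their radii. If one of them is a cylinder, so are all those of larger radius. By (P1), they are disks at small $l$ and cylinders at large $l$. There is thus exactly one length $l_c\in(0,\infty)$ at which the topology changes.

At $l_c$, the limit $\Gamma_-$ is an RT profile and a limit of disks. It is neither a cylinder nor conical, so it is a disk. In the same way, $\Gamma_+$ is a cylinder. They are distinct, and $\Gamma_-$ is the inner one. From (P3) and (P5),
\be
\Delta S'(l_c^+)-\Delta S'(l_c^-)=\cN\big(P[\Gamma_+]-P[\Gamma_-]\big)<0 .
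\ee
The transition is of first order for every $a_\phi$. The disk stops short of the tip, and the cylinder appears with a nonzero radius $R_0$.

In $d=4$ and $d=5$, the operators (\ref{Sren}) then produce the term
\be\label{delta}
S_{ren}\supset-\frac{\cN\, l_c^2}{d-2}\big(P[\Gamma_-]-P[\Gamma_+]\big)\,\delta(l-l_c).
\ee
In particular, $S_{ren}$ is neither positive nor monotonic for any value of the gauge potential.

\subsection{$d\ge9$}

Now let $n\ge6$. A local analysis is not enough here, because the curvature of the soliton could make profiles cross far from the tip. We show that $l$ is strictly monotonic along both families. The proof uses the inequality $k<1$ to build barriers for (\ref{sys}) and for its linearization.

\paragraph{An algebraic inequality.} For $0\le y\le1$ and $x=ny$, define
\be
\beta=\beta_0+y,\qquad Q=\beta-y-\frac{\beta(\beta+y)}{1+x},\qquad E=(1+\beta)Q-2y(1-y).
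\ee
At $\beta_0=1$,
\be
E=\frac{y}{1+ny}\Big[(10y^2-11y+4)+(n-6)(2y^2-y+2)\Big].
\ee
Both quadratics have negative discriminant, so $E>0$ for $0<y\le1$. At $y=0$ we have $E=\beta_0(1-\beta_0^2)$, whose derivative at $\beta_0=1$ is negative. By continuity we can fix $\beta_0$ slightly below one so that $E>0$ on all of $[0,1]$.

\paragraph{An invariant region.} We claim that all disks and cylinders obey
\be\label{region}
r<\frac{1+\beta}{\beta+y}\quad(y\le1),\qquad r<1\quad(y\ge1).
\ee
This holds at the start, since cylinders begin at $(y,r)=(0,2)$ and disks at $(y,r)=(\infty,\frac n{n+1})$. On the boundary $r=1$, $y\ge1$, equation (\ref{sys}) gives $r_\tau=k-y<0$.

On the remaining boundary, $K=r(\beta+y)-(1+\beta)$ vanishes. There $r\ge1$ and $1-yr=\beta(r-1)$, so that
\be
\begin{aligned}
K_\tau&=(1+\beta)(k-1)+(r-1)\Big[(1+\beta)(\beta-1-x)+2y(1+x)(2r-1)\Big]\\
&=(1+\beta)(k-1)-\frac{(r-1)(1+x)}{\beta+y}\,E\ <\ 0 .
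\end{aligned}
\ee
This proves (\ref{region}). It also shows that $x$ decreases whenever $y\ge1$. A trajectory that has entered $y<1$ therefore stays there.

\paragraph{The variation of the profile.} Let $\delta$ denote $\partial/\partial R_0$ for cylinders and $-\partial/\partial\rho_0$ for disks, at fixed $\rho$. The variations $\xi=\delta\log R$ and $\psi=\delta\log\sin\theta$ obey
\be\label{jac}
\xi_\tau=yr\big[(1+x)\psi-\xi\big],\qquad \psi_\tau=-r\big[\xi+(1+x)\psi\big].
\ee
As long as $\xi>0$, the ratio $\sigma=-\psi/\xi$ satisfies
\be
\sigma_\tau=rF,\qquad F=1-(1+x-y)\sigma+y(1+x)\sigma^2 .
\ee
The expansions at the axes show that, for both families, $\xi>0$ initially and $(1+x)\sigma\to1$ at the starting point.

For $y\ge1$ we claim that $(1+x)\sigma<2$. Indeed, at $(1+x)\sigma=2$ we have $F=-1+6x/[n(1+x)]<0$, and $x_\tau<0$. Hence $(1+x)\sigma$ cannot reach the value $2$ from below.

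For $y\le1$ we claim that $\beta\sigma<1$. This holds at the start of a cylinder, because $\beta_0<1$. It holds when a disk reaches $y=1$, because there $\sigma<2/(1+n)$ and $\beta<2$. At $\beta\sigma=1$ we have $F=-(1+x)Q/\beta^2$, while (\ref{region}) gives $1-1/r<(1-y)/(1+\beta)$. Therefore
\be
(\beta\sigma)_\tau=\frac{r(1+x)}{\beta}\Big[2y\Big(1-\frac1r\Big)-Q\Big]\le-\frac{r(1+x)}{\beta(1+\beta)}\,E<0 ,
\ee
which proves the claim.

In both ranges, $1+(1+x)\sigma\le m$ with the constant $m=1+(1+n)/\beta_0$. The first equation in (\ref{jac}) then gives $(\log\xi)_\tau\ge-m(\log R)_\tau$, so $\xi R^m$ is non-decreasing. Thus $\xi$ never vanishes. Moreover, it stays bounded away from zero up to the boundary, locally uniformly in $R_0$ or $\rho_0$. Integrating $\xi$ over the parameter shows that $l$ strictly increases with $R_0$ and strictly decreases with $\rho_0$.

\paragraph{Consequences.} By (P2) and section 4.1, both families converge to the unique conical profile as $\rho_0\to0$ or $R_0\to0$. Call its radius $l_c$. By (P1), the disks cover $0<l<l_c$ exactly once, and the cylinders cover $l>l_c$ exactly once.

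There is therefore one profile for each $l$, and it is the RT profile. By compactness it depends continuously on $l$. Then (P3) and (P5) show that $\Delta S'=\cN P$ is continuous. This completes the proof of (I).

\section{The entropic $c$-function}

We return to general $d\ge4$. The argument combines an identity for one profile with a comparison of two profiles.

For the identity, write the equation of motion as $d(WT)/ds=\nabla W$, and contract it with the vector $V=(-(d-1)/h,\,R)$. Since $V\cdot\nabla W=-2W$ and $T\cdot dV/ds=1-j\cos^2\theta$, we find
\be
\frac{d}{ds}\big(W\,V\cdot T\big)=-W-jW\cos^2\theta .
\ee
The quantity $W\,V\cdot T$ vanishes at the start of the profile. Integrating up to $z=\epsilon$ gives
\be\label{ward}
A_\epsilon+\Big[W\Big(R\sin\theta-\frac{d-1}{h}\cos\theta\Big)\Big]_{z=\epsilon}=-\int_{z>\epsilon}jW\cos\theta\,d\rho .
\ee
Subtract the same identity for the AdS profile, for which $j=0$. By appendix B, the $\sin\theta$ terms leave $lP$, and the $\cos\theta$ terms cancel up to $O(\epsilon^2)$. With (P5), we obtain $(D+1)\Delta A=-\int jW\cos\theta\,d\rho$. Using (\ref{jnorm}), the function (\ref{Cdef}) becomes
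\be\label{Crep}
\cC(l)=\int_0^{\rho_\infty}jw\,\big[1-\chi_l(\rho)\big]\,d\rho,\qquad \chi_l=\Big(\frac Rl\Big)^n\cos\theta .
\ee
Here $\chi_l$ is evaluated on the RT profile, and it is set to zero below the starting point of a disk. Thus $0\le\chi_l\le1$. At a kink, (\ref{Crep}) holds for each one-sided derivative.

For the comparison, take RT profiles with radii $l_1<l_2$. They are disjoint, so $R_1<R_2$ wherever the first one is defined. Let $G=w(\sin\theta_1-\sin\theta_2)$. By (\ref{eom2}),
\be
G'=nw\Big(\frac{\cos\theta_1}{R_1}-\frac{\cos\theta_2}{R_2}\Big)>0\qquad\text{wherever } G\le0 .
\ee
If $G\le0$ at some point, then $G$ decreases as we move back toward the start of the first profile, and it has a negative limit there. This is impossible, because at that start either $\theta_1=\pi/2$ or $w=0$. Hence $\theta_1>\theta_2$ everywhere.

It follows that $(\log R_1/R_2)'=\tan\theta_1/R_1-\tan\theta_2/R_2>0$. The ratio $R_1/R_2$ thus increases to its boundary value $l_1/l_2$, which means $R_1/l_1<R_2/l_2$. We conclude that
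\be\label{chi}
\chi_{l_1}(\rho)\le\chi_{l_2}(\rho)\qquad(l_1<l_2),
\ee
with strict inequality wherever the first profile is defined. The two profiles need not have the same topology, so (\ref{chi}) holds across any transition.

The limits of $\cC$ now follow by dominated convergence. As $l\to0$, the disk recedes to the boundary, so $\chi_l\to0$ and $\cC\to1$. As $l\to\infty$, the profile is a cylinder with $R_0/l\to1$. Equation (\ref{eom2}) gives $\sin\theta\le n\rho/R_0\to0$, so $\chi_l\to1$ and $\cC\to0$.

If $M\le0$, then (\ref{jsign}), (\ref{Crep}) and (\ref{chi}) show that $\cC$ is strictly decreasing, and that $0<\cC<1$. In differential form,
\be\label{ineq}
(l\partial_l+1)\big(l\partial_l-(d-3)\big)\Delta S\le0\qquad(M\le0).
\ee

\subsection{Small subregions at positive energy}

If $M>0$, then $j<0$ in a layer $0<z<z_1$. By (P1), there is a length $l_1$ such that all RT profiles with $l<l_1$ lie inside this layer. For these profiles,
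\[
\cC=1+\int|j|\,w\,\chi_l\,d\rho ,
\]
which is strictly increasing by (\ref{chi}). The threshold $M=0$ is therefore sharp, and (II) is proved.

\subsection{$d=4$}

Equations (\ref{Cdef}) and (\ref{Sren}) give
\be
S_{ren}=\frac{\cN}{8l}+\frac{\cN\,l^2}{2z_+^2}\,\cC'(l).
\ee
The bound (\ref{conj}) is thus equivalent to the monotonicity of $\cC$. It holds for all $l$ when $M\le0$, and it is reversed on $0<l<l_1$ when $M>0$.

For example, consider the values used in \cite{FHSZ} with $M_0=1/\pi$. The bound holds for $a_\phi=i/2$, $0$ and $2/3$, and it fails for $a_\phi=1/\sqrt2$. Solitons with $M>0$ have more energy than Poincar\'e AdS with a constant gauge field, so the failure does not occur in a ground state.

The limits of $\cC$ also give a sum rule, valid for every $a_\phi$:
\be
\int_0^\infty\frac{dl}{l^2}\Big(\frac{\cN}{8l}-S_{ren}\Big)=\frac{\cN}{2z_+^2}.
\ee
The contact term (\ref{delta}) must be included in this integral.

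\subsection{Domain walls}

The same method applies to four-dimensional flows that preserve Poincar\'e symmetry. Their metrics are
\be
ds^2=\frac1{z^2}\Big(\frac{dz^2}{f(z)}+dx_\mu dx^\mu\Big),\qquad 0<z<\infty ,
\ee
where $f$ is continuously differentiable and $f\to1$ as $z\to0$. The null energy condition is $f'\ge0$. We assume nothing else about the infrared, which may be conformal or gapped. The region is a disk times a line, and $L_\phi$ now regulates the length of the line.

With $d\rho=-dz/\sqrt f$, the area is again (\ref{area}), with
\be
n=1,\qquad w=z^{-3},\qquad h=\frac{3\sqrt f}{z},\qquad j=\frac{zf'}{2f}\ge0 .
\ee
A relevant coupling can make $\Delta A$ divergent, so we keep the cutoff. Let $U_\epsilon(l)$ be the least area among curves that end at $z=\epsilon$, $R=l$. Fixing the radius at $z=0$ instead changes the area by ${\rm const}/l+o(1)$, which does not affect $S_{ren}$.

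As in appendix B, minimizers exist, are monotonic, and are disjoint for different $l$. They start at $R=0$ or at $z=\infty$, where both $w$ and $w/h$ vanish. The derivations of (\ref{ward}) and (\ref{chi}) therefore apply. Since $U_\epsilon'=W\sin\theta$ at the endpoint for almost every $l$, we obtain
\be\label{dw}
\frac{(D+1)U_\epsilon}{l}=\frac{\cos\theta(\epsilon)}{\epsilon^2\sqrt{f(\epsilon)}}-I_\epsilon(l),\qquad I_\epsilon(l)=\int_{z>\epsilon}jw\,\chi_l\,d\rho ,
\ee
and $I_\epsilon$ is non-decreasing in $l$.

Let $l$ range over a compact subset of $(0,\infty)$. The estimate (\ref{up}) shows that $R\ge l/2$ in a fixed layer near the boundary. In that layer, (\ref{eom2}) gives $\sin\theta=O(z)$ and $R=l+O(z^2)$. Integrating (\ref{eom2}) once more gives $\sin\theta(\epsilon)=\epsilon(1+o(1))/(2l)$, uniformly in $l$. The first term on the right of (\ref{dw}) therefore equals $\epsilon^{-2}f(\epsilon)^{-1/2}-1/(8l^2)+o(1)$. Applying $\frac12l^2\partial_l$, we find
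\be\label{dw2}
\tfrac12(D-1)(D+1)U_\epsilon=\frac1{8l}-\frac{l^2}2I_\epsilon'(l)+o(1)\ \le\ \frac1{8l}+o(1)
\ee
as distributions.

The limit $\epsilon\to0$ exists. Up to an $l$-independent term, $-I_\epsilon$ equals $\int_{z>\epsilon} jw(1-\chi_l)\,d\rho$. Here $1-\chi_l=O(z^2)$, and
\[
\int jwz^2\,d\rho=\int\frac{f'\,dz}{2f^{3/2}}\le1 .
\]
The minimizers converge at every $l$ where the limiting minimizer is unique, and by disjointness this excludes only countably many $l$. Dominated convergence then applies. The limit of (\ref{dw2}) is the bound (\ref{conj}), which completes the proof of (III).

\section{Summary and discussion}

We have determined the order of the disk/cylinder transition in AdS solitons, in every dimension $d\ge4$ and for every gauge potential. The order is decided by the cone over $S^1\times S^{d-3}$, and it does not depend on $a_\phi$. The transition is of first order in all dimensions for which a dual conformal field theory is known. The result for $d\ge9$ shows that the threshold is exact.

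The gauge potential does control monotonicity. The function $\cC$ decreases from one to zero precisely when the Casimir energy is not positive. It is normalized by the scale $z_+$, so it follows the running of the area term rather than an anomaly coefficient. In $d=4$ its monotonicity is equivalent to the bound conjectured in \cite{J}. For domain walls, the role of the sign of the energy is played by the null energy condition.

Some questions remain open. For $d\le8$, we have not excluded further kinks between surfaces of the same topology. For $d\ge9$, we have not determined the behavior of the higher derivatives of $S$ at $l_c$. Our proof of (\ref{conj}) does not cover ten-dimensional backgrounds in which the RT surface varies over the internal space.

The argument of section 4.2 is local at the tip and should apply to other smooth caps. For a ball in the Klebanov--Strassler background, the local model is the cone over $S^2\times S^2$ in $R^6$, which is unstable. This suggests that the transition described there as second order in \cite{J} is weakly first order. We have not carried out that analysis.

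\appendix
\section{Estimates on the profiles}

Consider a profile defined on an interval $[\rho_1,\rho_2]$. If $h\ge H$ on this interval, then
\be\label{up}
R(\rho_2)\le\max\{R(\rho_1),\,2n/H\}+2/H+\rho_2-\rho_1 .
\ee
To see this, note that $d\theta/dR=n\cot\theta/R-h\le-H/2$ whenever $R\ge2n/H$ and $\theta\ge\pi/4$. After a further increase of $R$ by at most $\pi/(2H)$, the angle is below $\pi/4$ and stays there. From then on, $dR/d\rho\le1$.

If instead $h\le H$ on the interval, then
\be\label{low}
R(\rho_2)\ge\min\{n/(2H),\,(\rho_2-\rho_1)/3\}.
\ee
Indeed, suppose that $R(\rho_2)\le n/(2H)$. Then $d\theta/d\rho=n/R-h\tan\theta\ge n/(2R(\rho_2))$ whenever $\theta\le\pi/4$. After a distance of at most $\pi R(\rho_2)/2$ in $\rho$, the angle exceeds $\pi/4$ and stays there. Thus $R(\rho_2)\ge\rho_2-\rho_1-\pi R(\rho_2)/2$, which implies (\ref{low}).

Taking $H=\min h$ in (\ref{up}) gives the upper bounds in (P1). Since $h\to\infty$ at the boundary, (\ref{up}) also gives $l\to0$ as $\rho_0\to\rho_\infty$. Conversely, (\ref{low}) bounds $l$ from below for all profiles that extend down to a given $\rho_1<\rho_\infty$. This proves (P1).

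For (P2), let $l$ range over a compact subset of $(0,\infty)$. By (\ref{up}), there is a fixed $\rho_1$ near the boundary which all these profiles cross with $l/2\le R\le l$. A subsequence of the data $(R,\theta)$ at $\rho_1$ converges. The limiting solution has $0\le\theta\le\pi/2$ along its whole length. It cannot attain either endpoint value, since by (\ref{eom}) it would then lie outside this range just before. Hence the limit is a profile.

Since $h\ge1/\rho$, equation (\ref{up}) gives
\[
R(\rho)\le\max\{R_0,2n\rho\}+3\rho ,
\]
where $R_0=0$ for disks and conical profiles. For small $\rho$ we also have $h\le3/\rho$ on $[\rho/2,\rho]$. Then (\ref{low}) gives $R(\rho)\ge\rho/6$ for every profile defined on that interval. These two bounds pass to limits and give the rest of (P2).

\section{Boundary expansion and the Hamilton--Jacobi relation}

Let $v=w\sin\theta$. As functions of $z$,
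\be
v_z=-\frac{n\cos\theta}{Rz^{d-1}},\qquad R_z=-\frac{\tan\theta}{\sqrt f}.
\ee
It follows that $v=O(z^{2-d})$ and $\sin\theta=O(z)$. Let $R^0(z;l)=lR^0(z/l;1)$ be the disk profile for $f=1$. Let $\delta R$ and $\delta v$ be the differences between a soliton profile and the AdS profile with the same $l$. Since $f=1+O(z^d)$,
\be\label{diff}
\begin{aligned}
\delta R_z&=-z^{d-1}\big(1+O(z^2)\big)\delta v+O(z^{d+1}),\\
\delta v_z&=O(z)\,\delta v+O(z^{1-d})\,\delta R+O(z^3),
\end{aligned}
\ee
with $\delta R(0)=0$. Start from $\delta v=O(z^{2-d})$ and iterate. Each step gains two powers of $z$, up to a possible logarithm, until $\delta v$ is bounded. The result is
\be\label{exp}
\delta v=p+O(z^2),\qquad \delta R=-\frac pd\,z^d+O(z^{d+2}),\qquad P=l^np .
\ee
The area integrands $R^nz^{1-d}/\cos\theta$ of the two profiles then differ by $O(z)$. All these estimates are uniform on compact sets of profiles, so $l$, $P$ and $\Delta A[\Gamma]$ are finite and continuous.

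For two soliton profiles with the same $l$, the difference obeys (\ref{diff}) without the inhomogeneous terms. If they also have the same $p$, then $\sup|\delta v|\le O(z^2)\sup|\delta v|$ on $(0,z]$, so they coincide. Together with (\ref{exp}), this proves (P3).

Let $U(X)$ be the least area among curves from the axes to the point $X$. The weight $W$ increases with both coordinates. Replacing each coordinate by its minimum over the remainder of the curve therefore does not increase the area. Monotonic curves form a compact set on which the area is lower semicontinuous, so a minimizer exists. It solves (\ref{eom}) away from the axes and is an initial arc of a profile. The function $U$ is locally Lipschitz, and the first variation gives $\partial_RU=W\sin\theta$ wherever this derivative exists.

The RT prescription defines
\be\label{def}
\Delta A(l)=\lim_{\epsilon\to0}\big[U(X_\epsilon)-A^0_\epsilon(l)\big],
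\ee
where $X_\epsilon$ is the point $z=\epsilon$, $R=R^0(\epsilon;l)$. Let $\Gamma_\epsilon$ be the profile of a minimizer for $X_\epsilon$. By (\ref{up}) and (\ref{exp}), its radius is $l+O(\epsilon^d)$. Hence the bracket in (\ref{def}) equals $\Delta A[\Gamma_\epsilon]+o(1)$. Conversely, any profile of radius $l$ can be joined to $X_\epsilon$ by a segment of length $O(\epsilon^d)$ and area $O(\epsilon)$. By compactness, the limit (\ref{def}) exists and equals the minimum of $\Delta A[\Gamma]$ at radius $l$. Every limit of $\Gamma_\epsilon$ is an RT profile.

If an initial arc of an RT profile could be improved, the same construction would lower the limit (\ref{def}). Each initial arc is therefore minimizing. If two distinct RT profiles met, they would cross transversally, and exchanging their initial arcs would give a minimizing curve with a corner. This is impossible, so they are disjoint. It follows that the RT profile is unique for all but countably many $l$, because two RT profiles of the same radius enclose an open set and these sets are disjoint for different radii.

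Finally, for almost every $l$, the derivative of the bracket in (\ref{def}) is
\be
\big(W\sin\theta-W^0\sin\theta^0\big)\,\partial_lR^0\big|_{z=\epsilon}=P[\Gamma_\epsilon]+o(1),
\ee
which is locally bounded. Dominated convergence gives
\be
\Delta A(l_2)-\Delta A(l_1)=\int_{l_1}^{l_2}P\,dl ,
\ee
with $P$ evaluated on the RT profiles. In particular $\Delta A(l)$ is continuous, so limits of RT profiles are RT profiles. Since they are nested, they have one-sided limits $\Gamma_\mp$ at every radius. This proves (P4) and (P5).

\end{document}
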